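# The full spectral-dimension curve of hybrid-signature networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid-signature networks keep those links of a causal set that are shorter than a Euclidean cutoff $L$. Their simulated spectral dimension, a peak followed by a plateau, has been proposed as a template for real-world networks. We derive this template rigorously at large $L$ in every spacetime dimension $d\ge2$. For $d\ge3$, the spectral dimension rises linearly to $\frac{3d}{2}\log_2L$ and drops abruptly to $d$, exactly as for a Euclidean random geometric graph. For $d=2$, it peaks at $3\ln L$, descends along a parabola and approaches $2$ through an explicit crossover function. The shape of the peak therefore separates the two signatures in two dimensions only. In all dimensions, they are separated by a relation between peak height and degree.

## I. Introduction

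A random walk can detect the geometry behind a network. For causal sets [1], that geometry is Lorentzian, and each node has links reaching arbitrarily far along its light cone. Eichhorn and Mizera [2] removed the links beyond a Euclidean length $L$ and simulated random walks on the remaining graph. Eichhorn and Pauly [3] interpreted this graph as a spacetime of hybrid signature. Their main result is that its spectral dimension, computed for $d=2$ and $L=30$, resembles that of a class of walks on the internet and on neural networks.

The template itself has remained a numerical curve. Analytical treatments of the causal-set spectral dimension use continuum approximations [4,5]. Recent work on the link graph addresses link statistics [6] and colorings [7]. Spectra of sampled kernels [8] and of Euclidean random geometric graphs [9,10] have been studied, but in those graphs an edge depends only on its two endpoints. A link also depends on all points between them, and in $d=2$ the degree is only logarithmic. We know of no earlier derivation of the hybrid curve.

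In this paper we determine i) the Laplacian spectrum of the hybrid network, ii) the peak, plateau and equilibration regime of its spectral dimension, and iii) which of these features distinguish it from a Euclidean network. The appendices contain the proofs.

## II. Random walks and their running spectral dimension

We use the walk and the estimator of [3]. The walker stays in place with probability $1/2$ and otherwise moves to a uniformly chosen neighbor. If $P(\sigma)$ is the probability to be back at the starting node $x$ after $\sigma$ steps, then
$$d_{\rm spec}(\sigma)=\sigma\,\frac{P(\sigma-1)-P(\sigma+1)}{P(\sigma)}.$$

Let $A$ and $D$ be the adjacency and degree matrices of a network with $N$ nodes. The normalized Laplacian $\mathcal L=1-D^{-1/2}AD^{-1/2}$ has eigenvalues $0=\mu_1\le\dots\le\mu_N\le2$ and orthonormal eigenvectors $\chi_j$. With
$$\mathcal N_x(s)=N\sum_{\mu_j\le s}|\chi_j(x)|^2,\qquad \lambda=1-s/2,$$
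we have
$$NP(\sigma)=\int\lambda^\sigma\,d\mathcal N_x(s),\qquad d_{\rm spec}=\sigma\,\frac{\int(1-\lambda^2)\lambda^{\sigma-1}d\mathcal N_x}{\int\lambda^\sigma\, d\mathcal N_x}.\tag{1}$$
Since $\lambda\ge0$, $P$ is log-convex, a standard fact (see [11] for a recent application). Hence $d_{\rm spec}(\sigma)/\sigma$ is nonincreasing.

## III. Synthetic networks at large cutoff

### A. Hybrid networks, their links and their Laplacian spectrum

The nodes form a Poisson process $\omega$ of unit density on a flat $d$-torus $\mathbb T$ of side $ML$. For $d\ge3$, the torus is aligned with the time and space axes. For $d=2$, it is aligned with the null coordinates $u,v=(z^0\pm z^1)/\sqrt2$.

Two nodes are joined if their separation $z$ is timelike, $|z|\le L$, and the open causal interval $I$ between them contains no node. With $V(z)$ the volume of that interval, the link probability is
$$h(z)=e^{-V(z)}\,\mathbf 1\{z\text{ timelike},\ |z|\le L\}.$$
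For comparison we also treat the *Euclidean network*, in which all pairs with $|z|\le L$ are joined, so that $h=\mathbf 1\{|z|\le L\}$.

The mean degree is $K=\int h$. Writing $\ell=\ln L$, we distinguish two cases:

- In the **polynomial case**, the network is hybrid with $d\ge3$ and $K\asymp L^{d-2}$, or Euclidean with $K\asymp L^d$.
- In the **logarithmic case**, the network is hybrid with $d=2$ and $K=4\ell+O(1)$.

Throughout, $L\to\infty$ and $10\le M\le L^\eta$, where $\eta>0$ is a constant depending only on $d$. In the logarithmic case we can take $\eta=1/20$. The starting node is uniformly chosen, $\sigma=\sigma(L)$ is any sequence in the stated range, and limits hold in probability.

For wave vectors $k\in\frac{2\pi}{ML}\mathbb Z^d$, define
$$m(k)=1-\hat h(k)/K,\qquad \hat h(k)=\int h(z)\cos(k\cdot z)\,dz .$$
Let $m_j$ be the $j$-th smallest value of $m(k)$ below $1$, counted with multiplicity. If there are fewer than $j$ such values, set $m_j=1$.

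**Theorem 1.** *In both cases, $\min(\mu_j,1)=(1+o(1))\,m_j$, uniformly in $1\le j\le N$.*

The error is relative, so the theorem also controls the smallest eigenvalues.

### B. Networks with polynomial degree and their abrupt drop

Define
$$\sigma_c=d\log_2L,\qquad \vartheta(y)=\frac{2y\sum_{n\in\mathbb Z}n^2e^{-yn^2}}{\sum_{n\in\mathbb Z}e^{-yn^2}}.$$
The function $\vartheta$ tends to $1$ as $y\to0$ and to $0$ as $y\to\infty$. For the hybrid network, let $\alpha_0=\frac{d-2}{2d}$ and $\alpha_i=\frac{\alpha_0}{d-1}$ for $i\ge1$. For the Euclidean network, let all $\alpha_i=\frac1{d+2}$.

**Theorem 2.** *In the polynomial case, for every $\epsilon>0$:*

*i) If $1\le\sigma\le(1-\epsilon)\sigma_c$, then $d_{\rm spec}=(\frac32+o(1))\,\sigma$.*

*ii) If $\sigma\ge(1+\epsilon)\sigma_c$, then*
$$d_{\rm spec}=\sum_{i=0}^{d-1}\vartheta\!\left(\frac{\pi^2\alpha_i\sigma}{M^2}\right)+o(1).$$

The plateau therefore lies at exactly $d$ and extends over $(1+\epsilon)\sigma_c\le\sigma\ll M^2$. Because $d_{\rm spec}/\sigma$ is monotone, the maximum over times $\sigma=O(\ell)$ is
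$$d_{\rm peak}=\left(\tfrac{3d}{2}+o(1)\right)\log_2L .$$
The rise reflects the probability $2^{-\sigma}$ that the walker has not moved. It ends when this probability falls to roughly $L^{-d}$, the scale of diffusive returns.

### C. Networks with logarithmic degree and their parabolic descent

Let $\mathrm{Cin}(q)=\int_0^{|q|}(1-\cos y)\,dy/y$.

**Theorem 3.** *In the logarithmic case, for every $\epsilon>0$:*

*i) If $\sigma/\ell\to t<\infty$, then*
$$\frac{d_{\rm spec}}{\ell}\to\begin{cases}3t/2,&0\le t\le2,\\ 4-t^2/4,&2\le t\le4,\\ 0,&t\ge4.\end{cases}$$

*ii) If $t=\sigma/\ell\ge4+\epsilon$, then*
$$d_{\rm spec}=t\,\frac{\sum_q\mathrm{Cin}(q)\,e^{-t\,\mathrm{Cin}(q)/4}}{\sum_qe^{-t\,\mathrm{Cin}(q)/4}}+o(1),\qquad q\in\tfrac{2\pi}{M}\mathbb Z .\tag{2}$$

The peak has height $(3+o(1))\ln L$ and lies at $\sigma\simeq2\ln L$. The gradual descent comes from boost invariance. Links are spread uniformly in rapidity, and a plane wave is nearly constant only along the links in one rapidity window. As a result, $M^2L^{2s+o(1)}$ eigenvalues lie below each $s\in(0,1)$, and different values of $s$ dominate at different times.

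For $t\ll M^2$, the sums in Eq. (2) become integrals. The resulting function behaves as $16/(t-4)$ near $t=4$ and as $2+2/t+O(t^{-2})$ at large $t$. The plateau is thus approached from above.

Up to time $M/4$, the walk cannot detect the periodicity. Choosing $M=L^\eta$, Theorems 2 and 3 therefore also hold for a typical node of the infinite network, for $\sigma\le L^\eta/4$ and with $M=\infty$ in the formulas.

## IV. Consequences for real-world networks

Plateaus near $3$ were reported in [3] for the internet and the mouse brain, and a plateau near $2$ for drosophila. Our results affect the interpretation of such curves in three ways.

First, a peak followed by a plateau does not by itself favor a Lorentzian metric. The Euclidean template of [3] has small degree and no pronounced peak. By Theorem 2, a Euclidean network of large degree has the same rise, peak and plateau as the hybrid network in every $d\ge3$.

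Second, the shape is informative in $d=2$. The hybrid curve descends along a parabola until twice the peak time, whereas the Euclidean curve drops within $o(\ell)$ steps.

Third, eliminating $L$ in favor of the measurable mean degree separates the two families in every dimension:

| Network | Leading peak height |
|---|---|
| Euclidean, any $d$ | $\frac32\log_2K$ |
| Hybrid, $d\ge3$ | $\frac32\,\frac{d}{d-2}\log_2K$ |
| Hybrid, $d=2$ | $\frac34K$ |

## V. Conclusions

We have replaced the simulated hybrid template by explicit limit laws, valid in all dimensions and for typical individual starting nodes. These laws show which features of the template carry information on the signature.

The results are asymptotic. Our error bounds in $d=2$ decay very slowly and say nothing quantitative at $L=30$. We have not resolved the narrow crossover windows around $\sigma_c$ and $4\ell$, and we have not analyzed network data. Finite-$L$ corrections are the natural next step toward applying the relations of Sec. IV.

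## Appendix A: Conventions and tools

"With high probability" (w.h.p.) means with probability tending to one. An *overwhelming* event fails with probability $O(L^{-100d})$. The positive constants $c,C$ may change between lines. Expectations for a typical node and union bounds over nodes use the Mecke formula.

We use three published inequalities.

**(T1)** [12] Let $X$ be a Hermitian $n\times n$ matrix martingale starting at zero. If its increments have norm at most $R$ and its predictable quadratic variation has norm at most $v$, then
$$\Pr(\|X\|\ge s)\le2n\,e^{-s^2/(2v+2Rs/3)}.$$

**(T2)** [13, Thm. 7.2.1] Let $X$ be a sum of independent positive semidefinite matrices of norm at most $R$, with $\|\mathbb EX\|\le\mu$. For $s\ge\mu+R$,
$$\Pr(\|X\|\ge s)\le2\left(1+\mathrm{tr}\,\mathbb EX/\mu\right)(e\mu/s)^{s/R}.$$
By approximation, both bounds apply to Poisson sums, and (T2) applies in Hilbert space.

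**(T3)** [14, Sec. 4.6] A functional $Z$ of $\omega$ satisfies $\|Z-\mathbb EZ\|_r\le C\sqrt r\,\|\Gamma^{1/2}\|_r$ for $r\ge2$, where
$$\Gamma=\int|Z(\omega\cup z)-Z(\omega)|^2dz+\sum_{z\in\omega}|Z(\omega)-Z(\omega\setminus z)|^2 .$$

Let $\mathcal G$ be the event that every causal interval with $|z|\le2L$ contains at most $C\ell^3$ nodes if $V\le\ell^3$, and at least two nodes if $V\ge\ell^3$. Rounding the endpoints outward or inward to a polynomially fine grid changes the relevant volumes by at most $1$. Poisson tails and a union bound then give $\Pr(\mathcal G^c)\le e^{-c\ell^3}$.

Let $S_a=\{z\text{ timelike}:|z|\le L,\ V(z)\le a\}$, with $a\le\ell^3$, and let $K_a$ be its volume. In the Euclidean case, $S_a$ is the ball. These sets are star-shaped about $0$.

For $d\ge3$, the volume element is $|\mathbf z|^{d-3}\tau\,d\tau\,dz^0d\mathbf n$, with proper time $\tau$ and spatial direction $\mathbf n$. Thus $K_a\asymp a^{2/d}L^{d-2}$. For $d=2$, we write $(u,v)=\pm\sqrt V(e^\xi,e^{-\xi})$. The volume element is then $dV\,d\xi$, and $K_a\simeq4a\ell$ for fixed $a$.

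In the logarithmic case we also set
$$w(k)=(1+L|k_u|)(1+L|k_v|),\qquad\Psi(k)=\mathrm{Cin}(Lk_u)+\mathrm{Cin}(Lk_v),$$
as well as $\Lambda=e^{\sqrt\ell}$ and $\mathcal K_0=\{|k|\le L^{-19/20}\}$.

## Appendix B: Geometry of links

### 1. Averaging along rays

The first lemma is modeled on velocity averaging in kinetic theory [15]. Let $p_T(k)$ be the fraction of $S_a$ on which $|k\cdot z|\le T$.

**Lemma 1.** *Suppose that $G(x,z)=\pm1$ for $z\in S_a$ and $G=0$ otherwise, with at most $n$ sign changes along each ray from $z=0$. Let $gf(x)=\int G(x,z)f(x+z)\,dz$. If all Fourier modes of $f$ satisfy $p_T(k)\le p$, then for $0<\rho<1$,*
$$\|gf\|^2\le CK_a^2\left[(n+1)\rho+(\rho T)^{-2}+p\right]\|f\|^2 .$$

*Proof.* Let an overline denote the average over $\nu\in[1,1+\rho]$, and put $\Delta_\nu(x,z)=G(x,z)-\nu^dG(x,\nu z)$. Rescaling $z$ gives
$$gf(x)=\int G(x,z)\,\overline{f(x+\nu z)}\,dz-\overline{\int\Delta_\nu(x,z)f(x+\nu z)\,dz}.$$
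By Cauchy–Schwarz and Parseval, the first term has squared norm at most
$$K_a\sum_k|f_k|^2\int_{S_a}\min\{1,4(\rho\,k\cdot z)^{-2}\}\,dz\le K_a^2\left[p+4(\rho T)^{-2}\right]\|f\|^2 .$$

Along each ray, $G$ has at most $n+1$ jumps. Each jump makes $G(x,z)\ne G(x,\nu z)$ on a fraction at most $d\rho$ of the radial volume. Hence $\int|\Delta_\nu|\,dz\le C(n+1)\rho K_a$. Also $|\Delta_\nu|\le C\mathbf 1_{S_a}$. Cauchy–Schwarz now bounds the squared norm of the second term by $C(n+1)\rho K_a^2\|f\|^2$. ∎

In the polynomial case,
$$p_T(k)\le C\,(T/L|k|)^{1/2}.\tag{3}$$
For the ball this is immediate. For the hybrid network, suppose first that $|\mathbf k|\ge|k|/4$. At fixed $\tau$ and $z^0$, the admissible directions have measure at most $C(T/|\mathbf z||k|)^{1/2}$, and the average of $|\mathbf z|^{-1/2}$ is $O(L^{-1/2})$. If instead $|\mathbf k|<|k|/4$, then $|k\cdot z|\ge|k||z^0|/2$, which also gives Eq. (3).

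In the logarithmic case, for fixed $a$,
$$p_\Lambda(k)\le C\ell^{-1/2}\quad\text{if }w(k)>L^2/\Lambda.\tag{4}$$
To see this, fix $V$. The terms $|k_uu|$ and $|k_vv|$ agree within a factor $2$ on a $\xi$-interval of length $\ln2$. Elsewhere, $|k\cdot z|\le\Lambda$ forces both terms to be at most $2\Lambda$. Together with $|u|,|v|\le L$, this confines $\xi$ to a length $\ln_+(C\Lambda^2L^2/wV)\le\ln_+(C\Lambda^3/V)$. Integrating over $V\le a$ gives Eq. (4).

### 2. Degrees

**Lemma 2.** *W.h.p. all degrees are at least $cK$. In the logarithmic case, moreover:*

*i) w.h.p. all degrees are at most $CK$;*

*ii) a typical node has $|\deg-K|>K^{3/4}$ with probability $O(\ell^{-4})$;*

*iii) for each $\epsilon>0$ and all large constants $a$, w.h.p. no node has more than $\epsilon\ell$ links with $V>a$.*

*Proof.* Euclidean degrees are Poisson variables, so only the hybrid networks need an argument.

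*The case $d\ge3$.* Call a node $z$ in the future of the origin a candidate if $L/4\le z^0\le L/2$ and $V(z)\le1$. Let $\mathbf n$ be its direction. Every point $y$ of its interval obeys $y^0-\mathbf n\cdot\mathbf y\le C/L$. If $y^0\ge L^{-3/4}$, the direction of $\mathbf y$ is therefore within an angle $C'L^{-1/8}$ of $\mathbf n$.

Choose $J\asymp L^{(d-2)/8}$ caps of directions, of radius $L^{-1/8}$ and more than $3C'L^{-1/8}$ apart. Let $X_i$ count the candidates in cap $i$ whose interval contains no node with $y^0\ge L^{-3/4}$. The $X_i$ depend on disjoint regions and are independent. Each is at most a Poisson variable of mean $b\asymp K/J\ge1$ and has mean at least $b/e$. Paley–Zygmund gives $\Pr(X_i\ge b/2e)\ge c$, so $\sum_iX_i\ge cK$ except with probability $e^{-cJ}$.

The part of the future cone with $y^0<L^{-3/4}$ is empty except with probability $O(L^{-3d/4})$. When it is empty, all counted candidates are links. Past and future are independent, so $\Pr(\deg<cK)=O(L^{-3d/2})$. A union bound applies for $\eta<1/2$.

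*The case $d=2$.* Extend the sprinkling around the origin to the plane and ignore the cutoff. The future links with $v<v_0$, ordered by increasing $u$, are successive records (cf. [16]). Starting from $u_0=0$, they satisfy
$$v_{i+1}=U_iv_i,\qquad u_{i+1}=u_i+E_i/v_i,\qquad V_{i+1}=U_i(V_i+E_i),\tag{5}$$
with independent uniform variables $U_i$ and exponential variables $E_i$. The $v$-coordinates of all links thus form a Poisson process of intensity $dv/|v|$. By symmetry, so do the $u$-coordinates.

On $\mathcal G$, links with $2\ell^3/L\le|v|\le L/2$ respect the cutoff. Their number is Poisson with mean $4\ell-O(\ln\ell)$. It falls below $c\ell$ with probability at most $L^{-3}$ if $c$ is small, which proves the lower bound.

The other links with $\ell^{-4}/L\le|v|\le L$ have a Poisson count of mean $O(\ln\ell)$. A node with $|u|\le L$ and $|v|<\ell^{-4}/L$ exists with probability $O(\ell^{-4})$. This proves ii). Replacing $\ell^{-4}/L$ by $L^{-5}$ and using the upper Poisson tail proves i).

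For iii), take $v_0=L$ and $n=\lceil C\ell\rceil$. Except with probability $L^{-4}$, we have $v_n<1/L$, so no later link within the cutoff has $V>a\ge1$. Given $\theta>0$, choose an integer $p\ge e^{\theta+1}$ and set $\phi(V)=1+(V/a)^p$. We have $\mathbb EU^p=1/(p+1)$ and $(V+E)^p\le eV^p+(p+1)^pE^p$. For large $a$, Eq. (5) therefore gives
$$\mathbb E\left[e^{\theta\mathbf 1\{V_{i+1}>a\}}\phi(V_{i+1})\,\middle|\,V_i\right]\le1+2e^\theta a^{-p}\,\mathbb E[V_{i+1}^p\,|\,V_i]\le2\phi(V_i).$$
More than $\epsilon\ell/2$ of the first $n$ records thus have $V>a$ with probability at most $2^ne^{-\theta\epsilon\ell/2}$. This is below $L^{-4}$ for large $\theta$. The past is treated identically. ∎

### 3. The Fourier transform of the link probability

Put $\psi_k(x)=\sum_{y\sim x}(1-e^{ik\cdot(y-x)})$, so that $\mathbb E\psi_k=Km(k)$.

**Lemma 3.** *In the polynomial case,*
$$|\hat h(k)|\le CK\left[(L|k|)^{-1/16}+L^{-1}\right],\qquad m(k)\ge c\min(1,L^2|k|^2),$$
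*and $m(k)=(\frac12+o(1))L^2\sum_i\alpha_ik_i^2$ as $L|k|\to0$.*

*In the logarithmic case, $\hat h(k)=2\ln_+(L^2/w(k))+O(1)$ uniformly in $k$. For $k\in\mathcal K_0\setminus\{0\}$,*
$$Km(k)=(2+o(1))\Psi(k)\ge cM^{-2},\qquad\mathrm{Var}\,\psi_k\le CKm(k).$$

*Proof.* In the polynomial case, let $q=L|k|>1$. Apply Lemma 1 to $G=\mathbf 1_{S_a}$ and a single mode, with $\rho=q^{-1/2}$ and $T=q^{3/4}$. By Eq. (3), the Fourier transform of $\mathbf 1_{S_a}$ is at most $CK_aq^{-1/16}$. The first bound follows from $h=\int_0^\infty e^{-a}\mathbf 1_{S_a}da$, in which $a>\ell^3$ is negligible.

The law of $z/L$ under $h/K$ converges to a measure on the unit ball. It is uniform in the Euclidean case. In the hybrid case it lives on the light cone, with density proportional to $|z^0|^{d-3}$ for $|z^0|\le1/\sqrt2$. Its covariance is $\mathrm{diag}(\alpha_i)$. Its support is connected, contains $0$ and spans $\mathbb R^d$, so its Fourier transform equals $1$ only at the origin. Taylor expansion, locally uniform convergence and the decay bound give the claims on $m$.

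In the logarithmic case, fix $V$ and integrate $\cos(k\cdot z)$ over $\xi$. Put $B=|k_uu|+|k_vv|$. The part of $\{B\le1\}$ within the cutoff has length $\ln_+(L^2/wV)+O(1)$. On it, $|1-\cos(k\cdot z)|\le B$ integrates to $O(1)$.

Where $B>1$, the derivative of the phase has modulus at least $1/3$, outside an interval of length $\ln2$. This derivative has at most two monotone pieces, so integration by parts bounds the contribution by $O(1)$. Integrating against $2e^{-V}dV$ gives the formula for $\hat h$.

For $k\in\mathcal K_0$, each summand of $\psi_k$ equals $(1-e^{ik_uu})+(1-e^{ik_vv})+O(|k|^2V)$. Hence
$$\psi_k=\sum_{1\le|u|\le L}(1-e^{ik_uu})+\sum_{1\le|v|\le L}(1-e^{ik_vv})+r,$$
where the sums run over the planar links of Lemma 2. We claim that $\mathbb E|r|^2=O(1/L)$. On $\mathcal G$, links with $1\le|u|\le L-1$ respect the cutoff. Those with $L-1<|u|\le L$ have a Poisson count of mean $O(1/L)$. The omitted terms with $|u|<1$ are $O(|k|)$ each. The same holds for $v$, and $\mathcal G^c$ is negligible, which proves the claim.

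The first Poisson sum has mean $2\,\mathrm{Cin}(Lk_u)+O(|k|^2)$ and variance at most $4\,\mathrm{Cin}(Lk_u)$, and the second is analogous. Since $\Psi(k)\ge cM^{-2}\gg L^{-1/2}$, the assertions follow. ∎

Since $\Psi=\ln w+O(1)$, in the logarithmic case we obtain uniformly
$$m(k)=(1+o(1))\min\{1,\Psi(k)/2\ell\}.\tag{6}$$

### 4. Concentration in two dimensions

**Lemma 4.** *In the logarithmic case, let $\varphi_x$ be a function of the link displacements at $x$, with $|\varphi_x|\le C(\deg x+\ell)^2$. Let $F$ be a bounded function on $\mathbb T$. With overwhelming probability,*
$$\Big|\sum_{x\in\omega}F(x)\varphi_x-\mathbb E\varphi\int F\Big|\le\ell^C\left(\|F\|_2+\|F\|_\infty\right).$$

*Proof.* On $\mathcal G$, adding or deleting a point $z$ changes links only at nodes in $z+S_{\ell^3}$. This region is covered by $O(\ell)$ rectangles of area at most $\ell^3$, so it contains $O(\ell^4)$ nodes. Thus
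$$\Gamma\le\ell^C\Big(\int|F|^2+\sum_{x\in\omega}|F(x)|^2\Big).$$
The last sum has $L^r$ norm at most $C(\|F\|_2^2+r\|F\|_\infty^2)$ by Bernstein's inequality. Off $\mathcal G$, $\Gamma$ is at most $\|F\|_\infty^2$ times a polynomial in $N$ and $L$. For $r=\ell$ this contributes negligibly, because $\Pr(\mathcal G^c)\le e^{-c\ell^3}$. Apply (T3) with $r=\ell$ and Markov's inequality. ∎

## Appendix C: Proof of Theorem 1

### 1. Approximation of the adjacency matrix

In the polynomial case, let $\mathcal K=\{|k|\le L^{\gamma-1}\}$, with $\gamma>0$ chosen below. In the logarithmic case, let $\mathcal K=\{w(k)\le L^2/\Lambda\}$.

Let $H\subset L^2(\mathbb T)$ be spanned by the normalized plane waves $e_k$ with $k\in\mathcal K$, and let $Q$ be the projector onto $H$. The map $\Phi:H\to\ell^2(\omega)$ restricts a function to the nodes. We let $h$ act on $H$ by convolution and put $\Theta=(K/D)^{1/2}$.

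**Proposition 1.** *There is a sequence $\varepsilon_L\to0$ such that $|\hat h|\le\varepsilon_LK$ off $\mathcal K$ and, w.h.p.,*
$$\|A-\Phi h\Phi^*\|\le\varepsilon_LK,\qquad\|\Phi^*\Phi-1\|\le\varepsilon_L,\qquad\|(\Theta^{\pm1}-1)\Phi\|\le\varepsilon_L .$$
*In the polynomial case $\varepsilon_L=L^{-c}$, with $c$ independent of all sufficiently small $\eta$.*

*Proof.* The bound on $\hat h$ is Lemma 3. In the polynomial case we take $a=\ell^3$ and use $\gamma=1/2$ until Step 5. In the logarithmic case $a$ is a large constant.

Put $\delta=|\mathcal K|/|\mathbb T|$, so that $\|f\|_\infty^2\le\delta\|f\|^2$ on $H$. In the polynomial case, $\delta\le CL^{-d/2}$. In the logarithmic case, dyadic splitting of $1+L|k_u|$ covers $\mathcal K$ by $O(\ell)$ rectangles $|k_u|\le R_u$, $|k_v|\le R_v$ with $R_uR_v\asymp1/\Lambda$ and $R_u,R_v\ge1/L$. Hence $\delta\le C\ell/\Lambda$.

The matrix $\Phi^*\Phi$ is a Poisson sum of rank-one terms of norm $\delta$, with mean $1$ and variance $\delta$. By (T1), $\|\Phi^*\Phi-1\|\le\ell\sqrt\delta$ with overwhelming probability.

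*Step 1: exact decoupling.* Color the nodes independently red, blue or gray, with probabilities $\frac14,\frac14,\frac12$. For $x,y\in\mathbb T$, define the symmetric kernel
$$g(x,y)=\mathbf 1_{S_a}(y-x)\,(-1)^{\#\{\text{gray nodes in }I(x,y)\}}.$$
In the Euclidean case, put $g=h$. Averaged over colorings, the sign vanishes unless the interval is empty. The adjacency matrix $A_a$ of the links in $S_a$ therefore satisfies
$$A_a(x,y)=16\,\mathbb E_{\rm col}\left[\mathbf 1\{x\text{ red},\,y\text{ blue}\}\,g(x,y)\right].$$

Let $\bar h$ be the truncation of $h\mathbf 1_{S_a}$ to the modes in $\mathcal K$, and let $Y=g-\bar h$. By convexity of the norm,
$$\|A_a-\Phi\bar h\Phi^*\|\le16\,\mathbb E_{\rm col}\|Y|_{\text{red}\times\text{blue}}\|+\delta K,\tag{7}$$
where the last term bounds the diagonal. The three colors form independent Poisson processes, and $Y$ depends only on the gray one.

*Step 2: $Y$ is small on $L^2(\mathbb T)$.* Causal intervals are nested along each ray. On $\mathcal G$, Lemma 1 therefore applies to $g$ with $n=C\ell^3$. Choose $(\rho,T)=(L^{-1/4},L^{3/8})$ in the polynomial case and $(\Lambda^{-1/2},\Lambda)$ in the logarithmic case. By Eqs. (3) and (4), $\|g(1-Q)\|$ is at most $K_aL^{-1/40}$ and $CK_a\ell^{-1/4}$, respectively.

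In the Euclidean case, $QgQ=\bar h$. Otherwise, condition on the number $n'$ of gray nodes. With overwhelming probability, it is within $|\mathbb T|^{2/3}$ of $|\mathbb T|/2$. The mean kernel is then
$$\mathbf 1_{S_a}(1-2V/|\mathbb T|)^{n'}=h\mathbf 1_{S_a}\left(1+O(a|\mathbb T|^{-1/3})\right).$$

Reveal the gray nodes one at a time. The martingale increment for a node at $z$ is the centered version of $QX_zQ$, where $X_z$ is symmetric and
$$|X_z(x,y)|\le2\,\mathbf 1_{S_a}(y-x)\,\mathbf 1\{z\in I(x,y)\}.$$
In particular, $\iint|X_z|\le2aK_a$, so $\|QX_zQ\|\le2\delta aK_a$. For a unit vector $f\in H$,
$$\mathbb E_z\|QX_zf\|^2\le\delta\,\mathbb E_z\|X_zf\|_1^2\le2\delta aK_a\,\mathbb E_z\!\iint|X_z(x,y)||f(y)|^2\le\frac{4\delta(aK_a)^2}{|\mathbb T|}.$$
By (T1), $QgQ$ lies within $\ell\sqrt\delta\,aK_a$ of its mean, with overwhelming probability.

Since $Y=g(1-Q)+(1-Q)gQ+(QgQ-\bar h)$, we conclude that $\|Y\|\le\varepsilon K_a$. Here $\varepsilon=L^{-1/50}$ in the polynomial case and $\varepsilon=C\ell^{-1/4}$ in the logarithmic case.

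*Step 3: sampling preserves smallness.* We sample rows and then columns, as is customary for random submatrices [17].

Each row of $Y$ has squared $L^2$ norm at most $4K_a$. Apply (T2) to the sum over red $x$ of $Y(x,\cdot)\otimes Y(x,\cdot)$, with $\mu=\varepsilon^2K_a^2$, $R=4K_a$ and $s=\varepsilon'^2K_a^2$. Choose $\varepsilon'=3\varepsilon$ in the polynomial case and $\varepsilon'=(\ln\varepsilon^{-1})^{-1/4}$ in the logarithmic case. In both cases,
$$\frac sR\ln\frac{s}{e\mu}\gg\ell .$$
The red rows thus have operator norm at most $\varepsilon'K_a$, with overwhelming probability.

The squared norm of a column $y$, restricted to the red rows, is at most
$$2\,\#\{\text{red nodes in }y+S_a\}+2\|\Phi\|^2\|\bar h\|_2^2 .$$
Since $K_a\ge c\ell$, this is at most $CK_a$ for all blue $y$, with overwhelming probability. Condition on the red and gray nodes, discard the columns that violate this bound, and apply (T2) to the blue columns. This gives $\|Y|_{\text{red}\times\text{blue}}\|\le\varepsilon''K_a$ with overwhelming probability, where $\varepsilon''$ is obtained from $\varepsilon'$ by the same rule.

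On the exceptional events, the norm is at most $N(1+K)$, which is negligible in expectation. Equation (7) and Markov's inequality give $\|A_a-\Phi\bar h\Phi^*\|\le\sqrt{\varepsilon''}K_a$ w.h.p.

*Step 4: removing $a$.* In the polynomial case, $A=A_a$ on $\mathcal G$, and $\int_{V>a}h$ is smaller than any power of $1/L$. Thus $\|A-\Phi h\Phi^*\|\le L^{-c_1}K$ for some $c_1>0$.

In the logarithmic case, $\|A-A_a\|\le\epsilon\ell$ by Lemma 2 iii), and $\int_{V>a}h\le Ce^{-a}K$. Let $L\to\infty$ and then $a\to\infty$.

*Step 5: degrees.* In the polynomial case, apply the estimate just proved to the constant function. This yields
$$\sum_x(\deg x/K-1)^2\le CL^{-2c_1}|\mathbb T|,$$
after decreasing $c_1$ if necessary. Lemma 2 gives $|\Theta_x^{\pm1}-1|\le C|\deg x/K-1|$.

Now lower $\gamma$ to $c_1/2d$, and take $\eta\le\gamma$. By Lemma 3, this changes $\Phi h\Phi^*$ by $O(KL^{-\gamma/16})$. On the smaller space $H$, we have $\|f\|_\infty^2\le CL^{c_1}\|f\|^2/|\mathbb T|$. Hence $\|(\Theta^{\pm1}-1)\Phi\|^2\le CL^{-c_1}$.

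In the logarithmic case, let $\mathcal B$ be the set of nodes with $|\deg x-K|>K^{3/4}$. Lemma 2 gives $|\Theta^{\pm1}-1|\le CK^{-1/4}+C\mathbf 1_{\mathcal B}$. For each of the rectangles covering $\mathcal K$, tile $\mathbb T$ by boxes with sides $\asymp1/R_u$ and $\asymp1/R_v$. These boxes have area $\asymp\Lambda$. By Lemmas 2 ii) and 4, w.h.p. every box contains at most $C\ell^{-4}\Lambda$ nodes of $\mathcal B$.

On a box, $\sup|f|^2$ is at most a constant times the average of
$$|f|^2+R_u^{-2}|\partial_uf|^2+R_v^{-2}|\partial_vf|^2+(R_uR_v)^{-2}|\partial_u\partial_vf|^2 .$$
If the modes of $f$ lie in the corresponding rectangle, summing over boxes gives $\sum_{x\in\mathcal B}|f(x)|^2\le C\ell^{-4}\|f\|^2$. A general $f\in H$ is a sum of $O(\ell)$ orthogonal pieces of this kind. Therefore $\|\mathbf 1_{\mathcal B}\Phi\|^2\le C\ell^{-3}$. ∎

By Proposition 1, $1-\mathcal L=\Theta A\Theta/K$ is within $C\varepsilon_L$ of $\Phi h\Phi^*/K$, and $\Phi$ is within $C\varepsilon_L$ of an isometry. Weyl's inequality gives
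$$|\min(\mu_j,1)-m_j|\le C\varepsilon_L\quad\text{for all }j.\tag{8}$$
In the polynomial case, $m_j\ge cM^{-2}$ for $j\ge2$. Choosing $\eta$ so small that $\varepsilon_LM^2\to0$ proves Theorem 1 in that case.

### 2. Small eigenvalues in two dimensions

For $f$ with modes in $\mathcal K_0$, put $\mathcal E(f)=K\sum_km(k)|f_k|^2$, and let $mf$ have coefficients $m(k)f_k$. We claim that w.h.p., uniformly in $f$,
$$\langle\Phi f,(D-A)\Phi f\rangle=(1+o(1))\,\mathcal E(f),\qquad\|(D-A)\Phi f-K\Phi mf\|^2\le C\mathcal E(f).\tag{9}$$

Indeed, $(D-A)\Phi e_k=\psi_k\Phi e_k$. The matrix elements of both forms are therefore sums as in Lemma 4, with $F=e^{i(k-k')\cdot x}/|\mathbb T|$. Their means are diagonal, with entries $Km(k)$ and $\mathrm{Var}\,\psi_k$, and the rows and columns with $k=0$ vanish exactly. Each entry fluctuates by at most $\ell^C/L$, and $|\mathcal K_0|\le CL^{1/5}$. The total error is $o(M^{-2})$, so Lemma 3 gives Eq. (9).

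Proposition 1 also gives $\langle\Phi f,D\Phi f\rangle=(1+o(1))K\|f\|^2$. Off $\mathcal K_0$, Lemma 3 gives $m\ge\kappa:=1/50$. The min-max principle now shows that $\mu_j\le(1+o(1))m_j$ whenever $m_j<\kappa$.

For the reverse inequality, write a function on the nodes as $F=\Phi f+r$. Here $f$ has modes in $\mathcal K_0$, and $r$ is orthogonal to all such $\Phi f$. Then $\Phi^*r$ has no modes in $\mathcal K_0$, and
$$K\|\Phi^*r\|^2\le\|\Theta\Phi\|^2\langle r,Dr\rangle .$$
Proposition 1 and the minimum degree bound give $\langle r,Ar\rangle\le(1-\kappa+o(1))\langle r,Dr\rangle$.

Since $r\perp\Phi mf$, Eq. (9) bounds the cross term:
$$|\langle r,(D-A)\Phi f\rangle|\le C\sqrt{\mathcal E(f)}\,\|r\|\le C\sqrt{\mathcal E(f)\langle r,Dr\rangle/K}.$$
As $K\to\infty$, we obtain for any fixed $\theta\in(0,1)$
$$\langle F,(D-A)F\rangle\ge(1-o(1))\,\mathcal E(f)+\tfrac\kappa2\langle r,Dr\rangle,$$
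$$\langle F,DF\rangle\le(1+\theta)\left[(1+o(1))K\|f\|^2+\theta^{-1}\langle r,Dr\rangle\right].$$

Require $f$ to be orthogonal to the $j-1$ lowest modes. For $m_j\le\kappa\theta/2$, min-max gives $\mu_j\ge(1-o(1))m_j/(1+\theta)$. Larger $m_j$ are covered by Eq. (8). Letting $\theta\to0$ completes the proof of Theorem 1. ∎

## Appendix D: Proof of Theorems 2 and 3

### 1. The spectrum seen from one node

Let $n(s)=\#\{k:m(k)\le s\}$, and let $\langle\cdot\rangle$ denote the average over starting nodes.

**Lemma 5.** *Fix $0<4\theta<\theta_0<1$ and put $s_\pm=(1+\theta)^{\pm1}s$. W.h.p., uniformly in $0\le s\le1-\theta_0$,*
$$\langle\mathcal N_x(s)\rangle\le n(s_+),\qquad\big\langle(n(s_-)-\mathcal N_x(s))_+\big\rangle=o(n(s_-)).$$

*Proof.* The first bound is Theorem 1. For the second, put $n=n(s_-)$. Let $E$ be the spectral projector of $\mathcal L$ onto $[0,s]$. Let $\Pi$ project onto the span of the $n$ vectors $\Theta^{-1}\Phi e_k$ with $m(k)\le s_-$.

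By Proposition 1, these vectors have Gram matrix $1+o(1)$. By Proposition 1 and Eq. (9), their Rayleigh quotients are $(1+o(1))m(k)$. Theorem 1 therefore gives
$$o(ns)=\mathrm{tr}\,\Pi\mathcal L-\sum_{j\le n}\mu_j=\sum_j\left(\|\Pi\chi_j\|^2-\mathbf 1_{j\le n}\right)(\mu_j-\mu_n).$$
Every term on the right is nonnegative, and $\mu_j>s$ implies $\mu_j-\mu_n\ge\theta s_-/2$. Thus $\|\Pi(1-E)\|_{\rm HS}^2=o(n)$. For $s=0$ this is trivial.

Moreover, $N\|\Pi\mathbf 1_x\|^2=(1+o(1))\Theta_x^{-2}n$. Proposition 1, applied to the constant mode, gives $\langle(\Theta_x^{-1}-1)^2\rangle=o(1)$. Hence
$$\sqrt{\mathcal N_x(s)}\ge\sqrt N\left(\|\Pi\mathbf 1_x\|-\|\Pi(1-E)\mathbf 1_x\|\right)=\sqrt n-r_x,$$
with $\langle r_x^2\rangle=o(n)$. Finally, $(n-\mathcal N_x)_+\le2\sqrt n\,|r_x|$. ∎

Combining the two bounds gives
$$\langle|\mathcal N_x(s)-n(s)|\rangle\le2\left[n(s_+)-n(s_-)\right]+o(n(s)).\tag{10}$$

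### 2. The peak

Any positive number of moves returns the walker with probability at most $1/\min\deg$. For bounded $\sigma$, therefore, $P(\sigma)=2^{-\sigma}+O(1/K)$ and $d_{\rm spec}=3\sigma/2+o(1)$. By monotonicity, $d_{\rm spec}\le(\frac32+o(1))\sigma$ at all times.

Now let $\sigma\to\infty$. Since $P(\sigma)\ge2^{-\sigma}$, the range $s>1+\theta$ is negligible in the ratio of integrals in Eq. (1), for every fixed $\theta>0$.

In the polynomial case, Lemmas 3 and 5 give $\langle\mathcal N_x(1-\theta)\rangle=O(M^d)$. For $\sigma\le(1-\epsilon)\sigma_c$, this is much smaller than $N2^{-\sigma}\ge cM^dL^{d\epsilon}$. The integrals thus concentrate at $s=1$, where $\lambda^{-1}-\lambda=3/2$. This proves Theorem 2 i).

In the logarithmic case, the number of modes with $w(k)\le W$ lies between $cM^2W$ and $CM^2W\ln(2W)$ for $W\ge1$. Lemmas 3 and 5 give $\mathcal N_x(s)=M^2L^{2s+o(1)}$ for each fixed $s\in(0,1)$, while the total mass is $N=M^2L^{2+o(1)}$.

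Let $\sigma/\ell\to t>0$. Partitioning $[0,1]$ into short intervals shows that the integrals concentrate at the unique maximizer of
$$2s+t\ln(1-s/2),\qquad0\le s\le1 .$$
There, $\lambda=1/2$ for $t\le2$, $\lambda=t/4$ for $2\le t\le4$, and $\lambda=1$ for $t\ge4$. Since $d_{\rm spec}/\ell\to t(\lambda^{-1}-\lambda)$, Theorem 3 i) follows. The case $t=0$ follows from the upper bound above.

### 3. The plateau and equilibration

Define
$$y_k=\tfrac14\sigma L^2\sum_i\alpha_ik_i^2\quad\text{(polynomial case)},\qquad y_k=\tfrac14t\,\Psi(k)\quad\text{(logarithmic case)},$$
and $Z(\beta)=\sum_ke^{-\beta y_k}$. For $\beta$ near $1$,
$$Z(\beta)\asymp1+M^d\sigma^{-d/2}\qquad\text{or}\qquad Z(\beta)\asymp1+M^2/t,$$
respectively. The second estimate uses $\beta t\ge4+\epsilon/2$, together with the quadratic behavior of $\mathrm{Cin}$ at zero and $\mathrm{Cin}(q)=\ln|q|+O(1)$ at infinity. By Lemma 3 and Eq. (6), for any fixed $\theta_0>0$ and $\beta$ near $1$,
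$$\sum_{m(k)\le1-\theta_0/2}e^{-\beta\sigma m(k)/2}\le CZ(1).\tag{11}$$

Write $f_0=\lambda^\sigma$ and $f_1=\sigma(1-\lambda^2)\lambda^{\sigma-1}$ for the two integrands in Eq. (1). The range $s>1-\theta_0$ contributes at most
$$C\sigma N\left(\frac{1+\theta_0}{2}\right)^{\sigma-1}.$$
For small $\theta_0$, this is $o(Z(1))$ in the time ranges of Theorems 2 ii) and 3 ii).

On the remaining range, $|f_i|+|f_i'|/\sigma\le C_\beta e^{-\beta\sigma s/2}$ for every $\beta<1$. Integrate by parts and use Eqs. (10) and (11). The boundary term is again $o(Z(1))$. Replacing $\mathcal N_x$ by $n$ thus changes each integral by at most $(C\theta+o(1))Z(1)$ on average over $x$. Here $\theta$ is arbitrarily small.

It remains to evaluate $\sum_kf_i(m(k))$ over the modes with $m(k)\le1-\theta_0$. By Eq. (11), the modes with $y_k>R$ contribute a fraction of $Z(1)$ that vanishes as $R\to\infty$. There are at most $e^RZ(1)$ other modes. For these, $\sigma m(k)/2=y_k+o(1)$, so $f_0=e^{-y_k}+o(1)$ and $f_1=2y_ke^{-y_k}+o(1)$. Therefore
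$$d_{\rm spec}=\frac{2\sum_ky_ke^{-y_k}}{\sum_ke^{-y_k}}+o(1).$$
The sums factorize over the components of $k$, which gives Theorems 2 ii) and 3 ii). ∎
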